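\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Class-closing factor maps]{Class-closing factor maps and constant-class-to-one factor maps from chain transitive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend transition classes to factor maps between arbitrary homeomorphisms of compact metric spaces. We show that a factor map is right class-closing exactly when it is a fibre-mixing map followed by a right closing one, and that this decomposition is unique. A factor map from a chain transitive system onto a system with the shadowing property is then shown to be constant-class-to-one if and only if it is bi-class-closing, if and only if it is a fibre-mixing map followed by a finite covering. Allahbakhshi, Hong and Jung proved the first equivalence for irreducible shifts of finite type. We also determine over which images the equivalence holds, and show that for Smale spaces it is enough to count classes over periodic points.
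\end{abstract}
\maketitle

\section{Introduction}

A theorem of Nasu says that a factor code between irreducible shifts of finite type is constant-to-one precisely when it is bi-closing \cite{Nas}. When the fibres of a code are infinite, one counts \emph{transition classes} in place of points. These were introduced by Allahbakhshi and Quas \cite{AQ}, and their structure over typical points was described in \cite{AHJ1}. Allahbakhshi, Hong and Jung defined \emph{class-closing} codes and carried Nasu's theorem over to classes: a factor code between irreducible shifts of finite type is constant-class-to-one precisely when it is bi-class-closing \cite[Corollary 5.7]{AHJ2}.

For finite-to-one maps, more general spaces have been considered. Jung proved that for a code from any shift space to an irreducible sofic shift, any two of the properties open, constant-to-one and closing imply the third \cite{Jun}. Bi-resolving factor maps between irreducible Smale spaces are constant-to-one \cite[Proposition 6.2]{Fis}, \cite[Theorem 3.3]{DKW}. For infinite-to-one maps, the results we know of need a domain of finite type. The closest to ours is Yoo's theorem that a factor code from an irreducible shift of finite type is a code of class degree one followed by a finite-to-one code \cite{Yoo18}. That decomposition is not unique, its intermediate shift may be strictly sofic, and its first code is only known to have a single class over typical points.

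An irreducible shift of finite type is the same thing as a chain transitive system which is totally disconnected, is expansive and has the shadowing property. In this paper we remove the last three assumptions from the domain, remove total disconnectedness and expansiveness from the image, and describe the maps in question. Our main result, Theorem~\ref{thm:main}, is that \emph{a factor map from a chain transitive system onto a system with the shadowing property is constant-class-to-one if and only if it is bi-class-closing, if and only if it is a fibre-mixing map followed by a finite covering}. Here a map is fibre-mixing if each of its fibres is a single class. The theorem applies, for instance, to any code from an irreducible shift space onto a shift of finite type, and to factor maps between transitive Anosov diffeomorphisms.

In \S3 we define transition classes for general systems by letting bridges be pseudo-orbits. For shifts of finite type these are the classes of \cite{AQ}. Some change is needed, because with the original bridges the theorem of \cite{AHJ2} already fails for an irreducible sofic domain (Example~\ref{eg:sofic}). When the image is a point, our classes are those used by Richeson and Wiseman to decompose chain transitive maps \cite{RW}.

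In \S4 we show, with no assumption on the systems, that a right class-closing map is, in a unique way, a fibre-mixing map followed by a right closing map (Theorem~\ref{thm:decomposition}). To our knowledge this is new even for shifts of finite type, where the intermediate shift turns out to be of finite type (Corollary~\ref{cor:sft}).

In \S5 we prove the main result and find its exact range. It holds over a transitive system $Y$ if and only if every transitive bi-closing extension of $Y$ is constant-to-one (Theorem~\ref{thm:range}). So the statement on classes is true over exactly those images for which the classical statement on points is true. If the domain is transitive, then constant-class-to-one maps decompose as above over any image at all.

In \S6 we turn to Smale spaces. There the constant-class-to-one property can be tested on periodic points, and the results of \cite{AHJ2} on continuing codes extend as well (Theorem~\ref{thm:smale}).

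\section{Backgrounds}

We refer to \cite{LM} for symbolic dynamics and to \cite{AH} for shadowing and expansiveness.

A \emph{system} is a nonempty compact metric space with a homeomorphism. All these homeomorphisms are denoted by $T$, and products carry the maximum metric. A set $A$ is \emph{invariant} if $TA=A$. A \emph{factor map} $\pi:X\to Y$ is a continuous surjection commuting with $T$. We put $R_\pi=\{(x,x')\mid\pi x=\pi x'\}$ and write $\Delta$ for the diagonal. The quotient of a system by a closed invariant equivalence relation is a system. The forward and backward limit sets of $x$ are $\omega(x)$ and $\alpha(x)$. Points $x,x'$ are \emph{right asymptotic} if $\dist(T^ix,T^ix')\to0$ as $i\to\infty$. Every notion and statement involving ``right'' has a ``left'' version, obtained by reversing time, and ``bi-'' means both.

An \emph{$\eps$-chain} on an interval $I\subset\mathbb Z$ is a sequence $(z_i)_{i\in I}$ with $\dist(Tz_i,z_{i+1})<\eps$ whenever $i,i+1\in I$. If $I=[m,n]$ with $m<n$, it runs \emph{from $z_m$ to $z_n$}. Given $\pi:X\to Y$ and $y\in Y$, an $\eps$-chain in $X$ is \emph{over $y$} if moreover $\dist(\pi z_i,T^iy)<\eps$ for all $i\in I$. A point $z$ \emph{$\eta$-traces} a chain if $\dist(T^iz,z_i)<\eta$ for all $i\in I$. A system has the \emph{shadowing property} if for every $\eta>0$ there is $\delta>0$ such that every $\delta$-chain is $\eta$-traced. It is enough to check this for finite chains.

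A system $X$ is \emph{chain transitive} if for every $\eps>0$ there is an $\eps$-chain from any point to any point. It is \emph{transitive} if $\omega(x)=X$ for some $x$, or equivalently $\alpha(x)=X$ for some $x$. Both properties pass to factors. The second implies the first, and under shadowing they are equivalent. If $Y$ is a transitive factor of $X$, then some transitive subsystem of $X$ maps onto $Y$. Indeed, a subsystem which is minimal among those mapping onto $Y$ equals $\omega(x)$ for any of its points $x$ whose image $y$ has $\omega(y)=Y$.

A system is \emph{expansive} with constant $c>0$ if two orbits which stay within distance $c$ coincide. By compactness, for each $\delta>0$ there is then $k$ such that
\begin{equation}\label{eq:exp}
\dist(T^ix,T^ix')\le c\text{ for }|i|\le k\quad\Longrightarrow\quad\dist(x,x')<\delta.
\end{equation}
A \emph{Smale space} is an expansive system with the shadowing property. In a Smale space a fine periodic chain is traced by a periodic point, so periodic points are dense in the transitive case. The totally disconnected expansive systems are, up to conjugacy, the shift spaces. A shift space is transitive if and only if it is irreducible, and has the shadowing property if and only if it is of finite type \cite{Wal}.

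A factor map $\rho:Z\to Y$ is \emph{right closing} if there is $c>0$ such that $(z,z')\in R_\rho$ and $\dist(T^iz,T^iz')\le c$ for all $i\le0$ imply $z=z'$. For expansive $Z$ this is the usual condition that $\rho$ identifies no two distinct left asymptotic points. The following fact about attractors, standard in Conley's theory \cite{Con}, will be used twice.

\begin{lemma}\label{lem:trap}
Let $A\subset B$ be nonempty closed invariant subsets of a system. Suppose that for some $c>0$, every point of $B$ whose backward orbit stays within distance $c$ of $A$ lies in $A$. Then for each $\eta>0$ there is $\delta>0$ such that a $\delta$-chain which starts $\delta$-close to $A$ and stays $\delta$-close to $B$ stays $\eta$-close to $A$.
\end{lemma}
\begin{proof}
Assume $\eta\le c$ and take counterexamples with $\delta\to0$, indexed so that their distance from $A$ is at least $\eta$ for the first time at time $0$. As $A$ is invariant, their starting times tend to $-\infty$. A limit $w$ of their terms at time $0$ satisfies $w\in B$, $\dist(w,A)\ge\eta$, and $\dist(T^{-j}w,A)\le c$ for $j\ge1$. Thus $T^{-1}w\in A$ and $w\notin A$, which is absurd.
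\end{proof}

\begin{lemma}\label{lem:track}
Let $\rho:Z\to Y$ be right closing. For each $\eta>0$ there is $\eps>0$ such that every $\eps$-chain $(w_i)$ over a point $\rho z$ with $\dist(w_m,T^mz)<\eps$ satisfies $\dist(w_i,T^iz)<\eta$ for all $i\ge m$ in its domain.
\end{lemma}
\begin{proof}
If $\eps$ is small, then by compactness the chain $(T^iz,w_i)$ is uniformly close to $R_\rho$. Apply Lemma~\ref{lem:trap} to $\Delta\subset R_\rho\subset Z\times Z$.
\end{proof}

Applying this in both directions, we see that $\rho$ is bi-closing if and only if distinct points of a fibre are more than some fixed $c>0$ apart. A \emph{finite covering} is a bi-closing factor map which is constant-to-one. Its fibres vary continuously in the Hausdorff metric, because a limit of fibres with $d$ points consists of $d$ distinct points of one fibre. So these are the factor maps which are finite-sheeted covering maps in the topological sense.

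\section{Transition classes}

From now on $\pi:X\to Y$ is a factor map between arbitrary systems, unless more is assumed.

\begin{definition}\label{def:class}
Let $\pi x=\pi x'=y$. An \emph{$\eps$-bridge} from $x$ to $x'$ on $[m,n]$ is an $\eps$-chain over $y$ on $[m,n]$ from $T^mx$ to $T^nx'$. A \emph{2-way} $\eps$-bridge consists of one in each direction. We write $x\to^rx'$ if for every $\eps>0$ there are $\eps$-bridges from $x$ to $x'$ on arbitrarily late intervals, that is, with $m$ arbitrarily large. If also $x'\to^rx$, then $x$ and $x'$ are \emph{right equivalent} and we write $x\sim^rx'$. \emph{Left equivalence} $\sim^l$ is defined with arbitrarily early intervals.

The classes of $\sim^r$ are the \emph{right classes}, and $d^r_\pi(y)$ is their number over $y$. The map $\pi$ is \emph{constant-class-to-one} if $d_\pi^r$ is a finite constant, and \emph{fibre-mixing} if $d^r_\pi\equiv1$.
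\end{definition}

A bridge can be prolonged to any larger interval along the orbits of $x$ and $x'$. A bridge from $x$ to $x'$ and a later one from $x'$ to $x''$ combine to a bridge from $x$ to $x''$. Hence $\to^r$ is a preorder, and $\sim^r$ and $\sim^l$ are invariant equivalence relations. They do not depend on the metrics. Fibre-mixing codes were studied in \cite{Yoo10}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] For fixed $\eps$ and $[m,n]$, the set of $(y,a,b)$ for which some $\eps$-chain over $y$ on $[m,n]$ runs from $a$ to $b$ is open in $Y\times X\times X$.
\item[(b)] Let $K$ be a compact set of right equivalent pairs. For each $\eps>0$ there is $D$ such that all pairs in $K$ have 2-way $\eps$-bridges on $[0,D]$. If $K$ is invariant, its pairs are also left equivalent.
\item[(c)] If $(x,x')\in R_\pi$ has a right equivalent pair in its $\omega$-limit set, then $x\sim^rx'$.
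\end{enumerate}
\end{lemma}
\begin{proof}
For (a), keep the interior terms of the chain; only finitely many strict inequalities are involved. Part (b) follows from (a) by compactness, and (c) follows from (a) directly.
\end{proof}

In particular right asymptotic points of a fibre are right equivalent, and the fibres of a fibre-mixing map are also its left classes.

\begin{proposition}\label{prop:compare}
Let $X$ be a Smale space and $Y$ be expansive. There is $\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] If a bi-infinite $\eps_0$-chain over $y$ agrees with the orbit of $x$ in the far past and with that of $x'$ in the far future, then $y$ has a preimage left asymptotic to $x$ and right asymptotic to $x'$.
\item[(b)] If there are $\eps_0$-bridges from $x$ to $x'$ on arbitrarily late intervals, then $x\to^rx'$.
\end{enumerate}
If $X$ is a shift of finite type and $Y$ is a shift space, then $\to^r$ is the transition relation of \cite{AQ,AHJ2}.
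\end{proposition}
\begin{proof}
Let $c$ be an expansive constant for both systems. For small $\eps_0$, an $\eps_0$-chain over $y$ is $c$-traced by a point $z$ with $\dist(T^i\pi z,T^iy)\le c$ for all $i$, so that $\pi z=y$. Now \eqref{eq:exp} gives (a). Suppose that the chain is a prolonged bridge on $[m,n]$, and let $k$ correspond to $\delta$ in \eqref{eq:exp}. Jumping from the orbit of $x$ to that of $z$ at time $m-k$, and to that of $x'$ at time $n+k$, we get a $\delta$-bridge on $[m-k-1,n+k]$. This gives (b).

The relation of \cite{AQ,AHJ2} asks, for each $m$, for a preimage of $y$ which agrees with $x$ on $(-\infty,m]$ and is right asymptotic to $x'$. For shift spaces we may take $c$ so small that points within distance $c$ have the same central symbol, and then $z$ is such a preimage. Conversely, any such preimage gives $\delta$-bridges by the same two jumps.
\end{proof}

For a general shift space $X$, Definition~\ref{def:class} amounts to asking for a transition in every Markov approximation of $X$. The next example shows why we do not ask for bridges in $X$ itself.

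\begin{example}\label{eg:sofic}
Take symbols $0_s,1_s$ with $s\in\mathbb Z/2$. Consider the sequences with infinitely many $1$'s on both sides in which the subscripts of successive $1$'s alternate, and a run of exactly $n$ zeros after $1_s$ is written with the symbol $0_{s+n}$. Their closure $X$ is an irreducible sofic shift, and erasing subscripts gives a finite-to-one code onto $\{0,1\}^{\mathbb Z}$. Since fibres are finite, the definition of \cite{AQ}, read literally, makes two points of a fibre equivalent just when they are right asymptotic. Every fibre has exactly two such classes, on the right and on the left. However, the subscript of an infinite run of zeros is free, so some fibres contain left asymptotic points which are not right asymptotic. With the literal definitions, this code is constant-class-to-one but not class-closing.
\end{example}

To move classes from one fibre to another we take limits of tuples, as in \cite[Lemma 5.2]{AHJ2}. We cannot assume that the classes are separated, so we keep track of an order. An \emph{$\eps$-frame} of size $k$ over $y$ is a tuple $\xi=(\xi_1,\dots,\xi_k)$ of preimages of $y$ such that, for $i<j$, there is no $\eps$-bridge from $\xi_j$ to $\xi_i$ on any interval. Its entries are pairwise inequivalent on both sides. By Lemma~\ref{lem:basic}(a), the $\eps$-frames of size $k$ form a closed invariant subset of $X^k$.

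\begin{lemma}\label{lem:frames}
If $d^r_\pi(y)\ge k$, then for some $\eps>0$ there is an $\eps$-frame of size $k$ over each point of $\omega(y)$. In the setting of Proposition~\ref{prop:compare} one can take $\eps=\eps_0$.
\end{lemma}
\begin{proof}
As $\to^r$ partially orders the classes, there are preimages $x_1,\dots,x_k$ of $y$ with $x_j\not\to^rx_i$ for $i<j$. So there are $\eps$ and $m$ such that, for $i<j$, no $\eps$-bridge from $x_j$ to $x_i$ lies on an interval in $[m,\infty)$. Proposition~\ref{prop:compare}(b) allows $\eps=\eps_0$ when it applies. By Lemma~\ref{lem:basic}(a), every $\omega$-limit point of $(x_1,\dots,x_k)$ is an $\eps$-frame, and these limit points map onto $\omega(y)$.
\end{proof}

\section{Class-closing factor maps}

The goal of this section is the following decomposition.

\begin{theorem}\label{thm:decomposition}
For a factor map $\pi:X\to Y$ between arbitrary systems, the following are equivalent.
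\begin{enumerate}
\item $\pi$ is right class-closing.
\item Right equivalence is an open subset of $R_\pi$.
\item $\pi=\rho\circ\varphi$, where $\varphi:X\to Z$ is fibre-mixing and $\rho:Z\to Y$ is right closing.
\end{enumerate}
In (3) the fibres of $\varphi$ are the left classes of $\pi$. Hence the decomposition is unique up to a conjugacy of $Z$.
\end{theorem}

\begin{definition}\label{def:cc}
The map $\pi$ is \emph{right class-closing} if there is $\eps>0$ such that any two points joined by an $\eps$-bridge are right equivalent.
\end{definition}

When $X$ is a Smale space and $Y$ is expansive, this is exactly the condition of \cite{AHJ2}, that left asymptotic points with the same image are right equivalent. Indeed, such points are joined by $\eps$-bridges for every $\eps$. Conversely, an $\eps_0$-bridge from $x$ to $x'$ yields a point $z$ of the fibre as in Proposition~\ref{prop:compare}(a), and the condition of \cite{AHJ2} gives $x\sim^rz\sim^rx'$.

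The main step is the next lemma. It takes the place of the delay found in \cite[Theorem 4.4]{AHJ2}.

\begin{lemma}\label{lem:absorb}
Suppose that $U=\{(x,x')\mid x\sim^rx'\}$ is open in $R_\pi$. Then some compact subset of $U$ meets the forward orbit of every pair in $U$.
\end{lemma}
\begin{proof}
Suppose not. We prove the following statement for all $k\ge2$.
\begin{quote}
$(P_k)$ For every compact $K\subset U$ there are $x_1,\dots,x_k$ in one fibre such that $(x_1,x_2)\in U$ and $T^n(x_a,x_b)\notin K$ for all $n\ge0$ and $a\ne b$.
\end{quote}
This is impossible. For small $\gamma>0$ the set $K=\{(x,x')\in R_\pi\mid\dist(x,x')\le\gamma\}$ lies in $U$, so $X$ would contain arbitrarily many points at mutual distance more than $\gamma$.

Our supposition, applied to the union of $K$ and its flip, gives $(P_2)$. Assume $(P_k)$ and let $K\subset U$ be compact. Choose a symmetric open set $V\subset X\times X$ containing $K\cup\Delta$ such that $L=\overline V\cap R_\pi$ lies in $U$. Fix $N\ge1$ and put $L_N=\bigcup_{n=0}^NT^nL$. The composite relation $L_N\circ L_N$ is compact and contains $L$. It lies in $U$, because $U$ is an invariant equivalence relation. Let $K'\subset U$ be a compact neighbourhood of it in $R_\pi$, and take $x_1,\dots,x_k$ from $(P_k)$ for $K'$.

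For $\delta>0$, take a $\delta$-bridge from $x_1$ to $x_2$ starting at time $0$, and prolong it along the orbit of $x_2$ to a chain $(z_i)_{i\ge0}$. The pair $(T^ix_1,z_i)$ is in $V$ for $i=0$. For large $i$ it is in $R_\pi\setminus K'$, hence not in $V$. Let $t$ be the last time at which it is in $V$. As $\delta\to0$ along a subsequence, $(T^tx_1,\dots,T^tx_k,z_t)$ converges to a tuple $(u_1,\dots,u_k,w)$ in one fibre, and $z_{t+n}\to T^nw$ for each $n\ge0$. Therefore
\[
(u_1,w)\in L,\qquad T^n(u_1,w)\notin V,\qquad T^n(u_a,u_b)\notin L_N\circ L_N
\]
for all $n\ge1$ and $a\ne b$. For $a\ge2$ and $1\le n\le N$ we also have $T^n(w,u_a)\notin V$. Otherwise both $T^n(u_1,w)$ and $T^n(w,u_a)$ would be in $L_N$, putting $T^n(u_1,u_a)$ in $L_N\circ L_N$.

So the tuple $(u_1,w,u_2,\dots,u_k)$ has its first pair in $L$, and none of its pairs is in $V$ at the times $1,\dots,N$. Take a limit of these tuples as $N\to\infty$ and apply $T$. The result satisfies $(P_{k+1})$ for $K$.
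\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
(1)$\implies$(2): Right equivalence is the set of pairs joined by an $\eps$-bridge, which is open by Lemma~\ref{lem:basic}(a).

(2)$\implies$(3): Let $K\subset U$ be a compact neighbourhood in $R_\pi$ of the set found in Lemma~\ref{lem:absorb}. Every pair in $U$ enters the interior of $K$ at a positive time, and on compact subsets of $U$ this time is bounded. If $N$ is a bound on $K$, then $A=\bigcup_{n=0}^NT^nK$ satisfies $TA\subset A$. Moreover each compact $L\subset U$ satisfies $T^nL\subset A$ for all large $n$. So $E=\bigcap_{n\ge0}T^nA$ is a compact invariant subset of $U$, and
\begin{equation}\label{eq:E}
\text{a pair whose backward orbit lies in a compact subset of $U$ belongs to $E$.}
\end{equation}
In particular $E$ contains $\Delta$, the flip of $E$, and $E\circ E$. Thus $E$ is a closed invariant equivalence relation. Put $Z=X/E$, and let $\varphi:X\to Z$ and $\rho:Z\to Y$ be the induced maps.

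Let $L\subset U$ be a compact neighbourhood of $E$ in $R_\pi$. By compactness there is $c>0$ such that every $(x,x')\in R_\pi$ with $\dist(\varphi x,\varphi x')\le c$ lies in $L$. By \eqref{eq:E}, $\rho$ is right closing.

Now let $(x,x')\in E$. There are arbitrarily fine and arbitrarily late bridges from $x$ to $x'$ for $\pi$. The image under $\varphi$ of such a bridge is a fine chain over $\rho(\varphi x)$ starting on the orbit of $\varphi x$. By Lemma~\ref{lem:track} it stays as close to that orbit as we wish. So these bridges are also arbitrarily fine bridges for $\varphi$, and $\varphi$ is fibre-mixing.

(3)$\implies$(1): Fine bridges for $\varphi$ are fine bridges for $\pi$. So two points with the same image under $\varphi$ are right and left equivalent for $\pi$. Let $c$ be as in the definition of right closing. Suppose that there is an $\eps$-bridge for $\pi$ from $x$ to $x'$, and prolong it along the orbit of $x'$. If $\eps$ is small, Lemma~\ref{lem:track} applied to its image gives $\dist(T^i\varphi x,T^i\varphi x')<c$ for all large $i$. Hence every $\omega$-limit point $(u,u')$ of $(x,x')$ has $\varphi u=\varphi u'$, and $x\sim^rx'$ by Lemma~\ref{lem:basic}(c).

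Finally, if $x\sim^lx'$, then there are arbitrarily fine bridges from $x$ to $x'$ ending at time $0$, and Lemma~\ref{lem:track} gives $\varphi x=\varphi x'$. So the fibres of $\varphi$ are the left classes.
\end{proof}

\begin{corollary}\label{cor:bi}
A factor map $\pi$ is bi-class-closing if and only if $\pi=\rho\circ\varphi$ with $\varphi$ fibre-mixing and $\rho$ bi-closing. In that case the right classes and the left classes are both the fibres of $\varphi$, and $d^r_\pi(y)=|\rho^{-1}(y)|$ for all $y$.
\end{corollary}
\begin{proof}
If $\pi$ is bi-class-closing, then left equivalence implies right equivalence and conversely. So Theorem~\ref{thm:decomposition} and its left version give the same quotient, and $\rho$ is bi-closing. The rest is immediate from these two statements.
\end{proof}

The intermediate system inherits properties from both ends. For shadowing we lift chains approximately, as Good and Meddaugh do in \cite{GM}.

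\begin{proposition}\label{prop:Z}
Let $\pi=\rho\circ\varphi$ be as in Theorem~\ref{thm:decomposition}. If $Y$ is expansive, or totally disconnected, then so is $Z$. If $X$ has the shadowing property, then so has $Z$.
\end{proposition}
\begin{proof}
If $Y$ is expansive, two orbits in $Z$ which are always close have the same image, and so coincide. By Lemma~\ref{lem:track}, distinct points of a fibre of $\rho$ are at least some fixed distance apart at all sufficiently negative times. So the fibres of $\rho$ are finite. If $Y$ is totally disconnected, a connected subset of $Z$ lies in one fibre and is a point.

Given $\eps>0$, take $D$ from Lemma~\ref{lem:basic}(b) for $\varphi$ and $K=R_\varphi$. Let $(w_i)_{0\le i\le D}$ be an orbit segment in $Z$, and let $\varphi a=w_0$ and $\varphi b=w_D$. Then there is an $\eps$-chain $(z_i)$ from $a$ to $b$ with $\dist(\varphi z_i,w_i)<\eps$. This is an open condition on $(a,b,w)$. By compactness, it holds for all $\delta$-chains $w$ on $[0,D]$ when $\delta$ is small. Cutting into pieces of length $D$, we see that every $\delta$-chain in $Z$ is $\eps$-close to the image of an $\eps$-chain in $X$. Trace the latter and apply $\varphi$.
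\end{proof}

\begin{corollary}\label{cor:sft}
A factor code from an irreducible shift of finite type is right class-closing if and only if it is a fibre-mixing code onto an irreducible shift of finite type followed by a right closing code.
\end{corollary}

\section{Constant-class-to-one factor maps}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\pi$ be a factor map from a chain transitive system $X$ onto a system $Y$ with the shadowing property. The following are equivalent.
\begin{enumerate}
\item $\pi$ is constant-class-to-one.
\item $\pi$ is bi-class-closing.
\item $\pi$ is a fibre-mixing map followed by a finite covering.
\end{enumerate}
The decomposition in (3) is unique, and the degree of the covering is the number of classes in each fibre.
\end{theorem}

We obtain it from a sharper statement. Call a transitive system $Y$ \emph{unibranch} if every bi-closing factor map from a transitive system onto $Y$ is constant-to-one.

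\begin{theorem}\label{thm:range}
Let $Y$ be transitive, and consider conditions (1)--(3) of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] If $\pi:X\to Y$ is a factor map and $X$ is transitive, then (1) and (3) are equivalent, and they imply (2).
\item[(b)] The three conditions are equivalent for every factor map from a chain transitive system onto $Y$ if and only if $Y$ is unibranch.
\end{enumerate}
\end{theorem}

By Corollary~\ref{cor:bi}, condition (3) is always equivalent to (1) and (2) together. So we only have to compare (1) with (2).

Suppose that $Y$ is transitive and $d^r_\pi\equiv d<\infty$. By Lemma~\ref{lem:frames} we can fix $\eps>0$ such that the set $\Omega$ of $\eps$-frames of size $d$ maps onto $Y$. Let $P$ be the compact invariant set of pairs $(x,\xi)\in X\times\Omega$ lying over the same point. For such a pair, $x$ is right equivalent to exactly one entry of $\xi$. Denote its index by $r(x,\xi)$.

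\begin{lemma}\label{lem:index}
In this situation the following hold.
\begin{enumerate}
\item[(a)] For $(x,\xi)\in P$, the point $x$ is left equivalent to exactly one entry of $\xi$, say with index $l(x,\xi)$. We have $l\le r$. On $P$, the function $l$ is upper semicontinuous and $r$ is lower semicontinuous.
\item[(b)] On $\omega(x,\xi)$ both $l$ and $r$ equal $r(x,\xi)$. On $\alpha(x,\xi)$ both equal $l(x,\xi)$.
\item[(c)] For $\xi,\zeta\in\Omega$ over the same point $y$ there is a permutation $\tau$, locally constant in $(\xi,\zeta)$, with $l(x,\xi)=\tau(l(x,\zeta))$ and $r(x,\xi)=\tau(r(x,\zeta))$ for all $x\in\pi^{-1}(y)$.
\item[(d)] If $l=r$ on $P$, then $\pi$ is bi-class-closing.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:basic}(a) and compactness, for each $\delta>0$ there is $D$ such that for all $(x,\xi)\in P$, the point $x$ has a 2-way $\delta$-bridge on $[0,D]$ with some entry of $\xi$. By invariance the same holds on every interval of that length. Let $\delta\to0$ and move the intervals to $-\infty$. Some entry occurs infinitely often, and it is left equivalent to $x$. It is unique because $\xi$ is a frame.

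Write $l,r$ for the values at $(x,\xi)$. Suppose that $x$ has a 2-way $\eps$-bridge with $\xi_j$ on some interval. Going through $x$, we get $\eps$-bridges from $\xi_l$ to $\xi_j$ and from $\xi_j$ to $\xi_r$. Hence
\begin{equation}\label{eq:between}
l(x,\xi)\le j\le r(x,\xi).
\end{equation}
In particular $l\le r$. For $(x',\xi')\in P$ near $(x,\xi)$, the point $x'$ has 2-way $\eps$-bridges with $\xi'_l$ and with $\xi'_r$. So \eqref{eq:between} gives $l(x',\xi')\le l$ and $r(x',\xi')\ge r$.

(b) Let $j$ be the value of $l$ or of $r$ at a point of $\omega(x,\xi)$. By Lemma~\ref{lem:basic}(a), $x$ has 2-way $\eps$-bridges with $\xi_j$ on arbitrarily late intervals. It also has them with $\xi_{r(x,\xi)}$. So there are $\eps$-bridges in both directions between these two entries, and $j=r(x,\xi)$. The second statement is symmetric.

(c) The maps $j\mapsto l(\zeta_j,\xi)$ and $j\mapsto r(\zeta_j,\xi)$ are permutations of $\{1,\dots,d\}$, and the first is pointwise at most the second. So they are one and the same permutation $\tau$, which has the stated property. By (a), each $\tau(j)$ is both upper and lower semicontinuous in $(\xi,\zeta)$.

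(d) If $l=r$, this function is continuous, and $\sim^l$ and $\sim^r$ coincide. The set of inequivalent pairs in $R_\pi$ is a projection of the compact set
\[
\{(x,x',\xi)\mid(x,\xi),(x',\xi)\in P,\ r(x,\xi)\ne r(x',\xi)\},
\]
so it is closed. Apply Theorem~\ref{thm:decomposition} and its left version.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(a) Assume (1) and let $\omega(x)=X$. Choose a frame $\xi\in\Omega$ over $\pi x$. For every $u\in X$, some pair $(u,\zeta)$ lies in $\omega(x,\xi)$, and $l(u,\zeta)=r(u,\zeta)$ by Lemma~\ref{lem:index}(b). By parts (c) and (d) of that lemma, $\pi$ is bi-class-closing.

(b) By Corollary~\ref{cor:bi}, a bi-closing map is bi-class-closing and its classes are points. So if (2) always implies (1), then $Y$ is unibranch. Conversely, let $Y$ be unibranch and $X$ be chain transitive.

(2)$\implies$(1): Write $\pi=\rho\circ\varphi$ with $\rho:Z\to Y$ bi-closing. Let $Z'$ be a transitive subsystem of $Z$ mapping onto $Y$. Then $\rho|_{Z'}$ is a finite covering, so its fibres vary continuously. If $z_n\to z\in Z'$, there are therefore $z_n'\in Z'$ with $\rho z_n'=\rho z_n$ and $z_n'\to z$. As $\rho$ is bi-closing, $z_n=z_n'$ for large $n$. Thus $Z'$ is open, closed and invariant, and fine chains cannot leave it. Since $Z$ is chain transitive, $Z'=Z$. So $\rho$ is constant-to-one.

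(1)$\implies$(2): Let $\Omega'$ be a transitive subsystem of $\Omega$ mapping onto $Y$. For $\xi,\zeta\in\Omega'$ over the same point, write $\xi\approx\zeta$ if $\xi_j\sim^r\zeta_j$ for all $j$, that is, if $\tau$ is the identity. By Lemma~\ref{lem:index}(c), this invariant equivalence relation is open and closed in the set of pairs over the same point. So $\Omega'/{\approx}$ is a transitive system, and distinct points in a fibre of its map onto $Y$ are uniformly apart. As $Y$ is unibranch, all these fibres have the same finite size $s$.

For $x\in X$, choose representatives $\xi^1,\dots,\xi^s$ of the $\approx$-classes over $\pi x$ and put
\[
\lambda(x)=\sum_{t=1}^sl(x,\xi^t),\qquad\mu(x)=\sum_{t=1}^sr(x,\xi^t).
\]
These invariant integer-valued functions do not depend on the choice, and $\lambda\le\mu$. A limit of complete sets of representatives consists of $s$ pairwise inequivalent frames, so it is again a complete set. Lemma~\ref{lem:index} now shows that $\lambda$ is upper and $\mu$ is lower semicontinuous. It also shows that both functions equal $\mu(x)$ on $\omega(x)$, and both equal $\lambda(x)$ on $\alpha(x)$.

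Suppose that $\lambda(x)<\mu(x)=k$ for some $x$. The set $A=\{\lambda\ge k\}$ is closed and invariant. It contains $\omega(x)$ but not $x$, and it lies in the open set $\{\mu\ge k\}$. If the backward orbit of a point $u$ stays close enough to $A$, then $\mu\ge k$ on $\alpha(u)$, whence $u\in A$. So Lemma~\ref{lem:trap} applies with $B=X$ and $\eta<\dist(x,A)$. A sufficiently fine infinite chain starting at $x$ follows the orbit of $x$ until it is very close to $A$, and from then on stays $\eta$-close to $A$. But chain transitivity gives arbitrarily fine chains which return to $x$ infinitely often. This contradiction shows that $\lambda=\mu$. By Lemma~\ref{lem:index}(c) and (d), $\pi$ is bi-class-closing.
\end{proof}

The system $Y$ in Theorem~\ref{thm:main} is chain transitive and has the shadowing property, so it is transitive. The theorem therefore follows from Theorem~\ref{thm:range}(b), Corollary~\ref{cor:bi} and the next proposition. When both systems are Smale spaces, the conclusion of the proposition is the result of \cite{Nas,Fis,DKW} recalled in \S1.

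\begin{proposition}\label{prop:unibranch}
A transitive system $Y$ with the shadowing property is unibranch.
\end{proposition}
\begin{proof}
Let $\rho:Z\to Y$ be bi-closing with $Z$ transitive, and let distinct points of a fibre be more than $c$ apart. By Lemma~\ref{lem:track} in both directions, there is $\eps\in(0,c)$ such that an $\eps$-chain over a point $\rho u$ which is $\eps$-close to the orbit of $u$ at one time is $c/4$-close to it throughout.

Let $y_*$ have the least number $d$ of preimages. If $y'$ is near $y_*$, each preimage of $y'$ is $\eps/2$-close to a preimage of $y_*$, and no two are so close to the same one. As $y'$ has at least $d$ preimages, this matches the two fibres bijectively. Choose $\gamma\in(0,\eps/2)$ such that this happens whenever $\dist(y',y_*)<\gamma$. Choose $\delta>0$ such that $\delta$-chains in $Y$ are $\gamma$-traced.

Suppose that some $y$ has $d+1$ distinct preimages $z^0,\dots,z^d$. Fix a preimage $z_*$ of $y_*$ and a $\delta$-chain on some $[0,n]$ from $y$ to $y_*$. For each $a$, take an $\eps$-chain $w^a$ on some $[m_a,0]$ from $z_*$ to $z^a$ whose image is a $\delta$-chain. Let $y^a$ be a point which $\gamma$-traces this image followed by the fixed chain. Then $y^a$ has a preimage $u^a$ with $\dist(T^{m_a}u^a,z_*)<\eps$. Since $w^a$ is an $\eps$-chain over $y^a$, we get $\dist(u^a,z^a)<c/4$.

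Each $T^nu^a$ is $\eps/2$-close to one of the $d$ preimages of $y_*$. So $\dist(T^nu^a,T^nu^b)<\eps$ for some $a\ne b$. On $[0,n]$ the orbit of $u^b$ is an $\eps$-chain over $y^a$, because $2\gamma<\eps$. Hence $\dist(u^a,u^b)<c/4$, and $\dist(z^a,z^b)<c$, a contradiction.
\end{proof}

Minimal systems are unibranch too, since the size of the fibres of a bi-closing map is an invariant upper semicontinuous function. On the other hand the even shift is not, as its minimal right resolving presentation is bi-closing without being constant-to-one. Thus shadowing cannot simply be dropped from Theorem~\ref{thm:main}. Neither can chain transitivity, nor the uniformity in Definition~\ref{def:cc}.

\begin{example}
Let $Y$ be the full 2-shift and $W$ be the orbit closure of ${}^\infty01^\infty$. The projection $Y\times W\to Y$ has two right classes in each fibre, but is not class-closing. The obvious code onto $Y$ from the disjoint union of $Y$ and a fixed point is bi-class-closing, but not constant-class-to-one.
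\end{example}

\begin{example}
Let $Q\subset\{0,2\}^{\mathbb Z}$ be the smallest shift space containing the points ${}^\infty(20^j)(20^k)^\infty$ with $j,k\ge0$ and $|j-k|\le1$. Besides their orbits it contains only ${}^\infty0^\infty$ and the orbit of ${}^\infty020^\infty$. Both $Q$ and $X=Q\cup\{0,1\}^{\mathbb Z}$ are chain transitive. Let $\pi:X\to\{0,1\}^{\mathbb Z}$ replace $2$ by $1$. Each fibre has one or two points. Over the orbit of ${}^\infty010^\infty$ the two points are asymptotic on both sides. In every other fibre with two points they are inequivalent on both sides, because nonzero symbols occur with bounded gaps and no word of $X$ contains both $1$ and $2$. So left and right classes coincide, and asymptotic points of a fibre are equivalent. Still, $\pi$ is not constant-class-to-one.
\end{example}

\section{Factor maps from Smale spaces}

In this section $X$ is a transitive Smale space and $Y$ is expansive. The constant $\eps_0$ is that of Proposition~\ref{prop:compare}. Recall that $\pi$ is \emph{right continuing} if every point left asymptotic to $\pi x$ has a preimage left asymptotic to $x$.

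\begin{theorem}\label{thm:smale}
Let $\pi$ be a factor map from a transitive Smale space onto an expansive system $Y$. The following are equivalent.
\begin{enumerate}
\item $\pi$ is constant-class-to-one.
\item All periodic points of $Y$ have the same number of right classes.
\item $\pi$ is bi-class-closing and $Y$ is a Smale space.
\item $\pi$ is right class-closing and left continuing.
\item $\pi$ is a fibre-mixing map onto a transitive Smale space followed by a finite covering.
\end{enumerate}
\end{theorem}

For shifts of finite type, the equivalence of (1) and (4) is \cite[Theorem 5.6]{AHJ2}. We need two propositions.

\begin{proposition}\label{prop:periodic}
The function $d^r_\pi$ is bounded, and it attains both its minimum and its maximum at periodic points.
\end{proposition}
\begin{proof}
Two points of a fibre which are $\eps_0$-close at arbitrarily late times have one-step $\eps_0$-bridges in both directions at those times. By Proposition~\ref{prop:compare}(b) they are right equivalent. So representatives of distinct classes are eventually at least $\eps_0$ apart, and $d_\pi^r$ is bounded.

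If every periodic point has at least $d$ classes, then by Lemma~\ref{lem:frames} there are $\eps_0$-frames of size $d$ over all periodic points. These points are dense in $Y$, so there are such frames over every point. This settles the minimum.

Let $k=\max d^r_\pi$, let $\Omega\ne\emptyset$ be the set of $\eps_0$-frames of size $k$, and put $\eps=\eps_0/2$. A frame in $\Omega$ represents all the right classes of its fibre. By Lemma~\ref{lem:basic}(a) and compactness there is $D$ such that every $k$-tuple $p$ which lies in one fibre and is close enough to $\Omega$ satisfies the following.
\begin{enumerate}
\item[(i)] Each point of that fibre has a 2-way $\eps$-bridge on $[0,D]$ with an entry of $p$.
\item[(ii)] For $i<j$ there is no $\eps$-bridge from $p_j$ to $p_i$ on $[0,2D]$.
\end{enumerate}
For (ii), note that a limit of $\eps$-bridges on a fixed interval is an $\eps_0$-bridge.

By compactness, $\Omega$ contains arbitrarily fine periodic chains. Tracing one in the Smale space $X^k$ gives a periodic tuple $p$ whose whole orbit is as close to $\Omega$ as we wish. As $Y$ is expansive, its entries have the same image $y$, which is periodic. Suppose that $p_j\sim^rp_i$ with $i<j$. By Proposition~\ref{prop:compare}(a), $y$ has a preimage $z$ left asymptotic to $p_j$ and right asymptotic to $p_i$. By (i), for each $n$ there is an index $a_n$ such that $z$ has a 2-way $\eps$-bridge with $p_{a_n}$ on $[nD,(n+1)D]$. We can take $a_n=j$ for very negative $n$ and $a_n=i$ for large $n$. But (ii) gives $a_n\le a_{n+1}$ for all $n$, a contradiction. Hence $d^r_\pi(y)=k$.
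\end{proof}

The next statement extends \cite[Theorem 4.1]{AHJ2}, as well as Putnam's theorem that resolving factor maps between irreducible Smale spaces are bijective on stable or unstable sets \cite{Put}. We use Fort's theorem that an upper semicontinuous map from a compact metric space to the nonempty closed subsets of a compact metric space has a point of continuity \cite{For}.

\begin{proposition}\label{prop:continuing}
If $Y$ is a Smale space and $\pi$ is right class-closing, then $\pi$ is right continuing.
\end{proposition}
\begin{proof}
Write $\pi=\rho\circ\varphi$ as in Theorem~\ref{thm:decomposition}. Then $Z$ is transitive, and expansive with some constant $c$. Take $\eps$ from Lemma~\ref{lem:track} for $\eta=c$. Let $y_*$ be a point of continuity of $y\mapsto\rho^{-1}(y)$, and fix $z_*\in\rho^{-1}(y_*)$.

Let $y$ be left asymptotic to $\pi x$ and put $z=\varphi x$. Choose $m<0$ with $\dist(T^i\rho z,T^iy)<\eps/2$ for $i\le m$. For $n<m$, take a $1/|n|$-chain $w^n$ on some $[m_n,n]$ from $z_*$ to $T^nz$. Its image followed by $(T^iy)_{i>n}$ is a chain in $Y$ whose errors tend to $0$ as $n\to-\infty$. So these chains are traced by points $y_n$ with precision tending to $0$. In particular $y_n\to y$ and $T^{m_n}y_n\to y_*$.

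For very negative $n$, the point $y_n$ has a preimage $u_n\in Z$ with $\dist(T^{m_n}u_n,z_*)<\eps$. Also $w^n$ followed by $(T^iz)_{n<i\le m}$ is an $\eps$-chain over $y_n$. Hence $\dist(T^iu_n,T^iz)<c$ for $n\le i\le m$. By \eqref{eq:exp}, a limit $u$ of the $u_n$ is a preimage of $y$ left asymptotic to $z$.

Choose $x'\in\varphi^{-1}(u)$. An $\alpha$-limit point of $(x,x')$ lies in $R_\varphi$, so it has an $\eps_0$-bridge for $\pi$ on some $[0,D]$. By Lemma~\ref{lem:basic}(a) there are $\eps_0$-chains over $y$ on $[n,n+D]$ from $T^nx$ to $T^{n+D}x'$, for arbitrarily negative $n$. If $n$ is negative enough, such a chain remains an $\eps_0$-chain over $y$ when it is prolonged along the orbits of $x$ and $x'$. Proposition~\ref{prop:compare}(a) gives the required preimage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smale}]
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:periodic}. Theorem~\ref{thm:range}(a) and Proposition~\ref{prop:Z} show that (1) implies (5).

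(5)$\implies$(3): The map $\pi$ is bi-class-closing by Corollary~\ref{cor:bi}. The fibres of the covering $Z\to Y$ vary uniformly continuously. So a fine chain in $Y$ lifts, step by step, to a fine chain in $Z$. Tracing the lift shows that $Y$ has the shadowing property.

(3)$\implies$(4): This is the left version of Proposition~\ref{prop:continuing}.

(4)$\implies$(1): Let $x_1,\dots,x_k$ represent the right classes over a point $y$. Take $v$ with $\alpha(v)=X$ and a fine chain from $v$ to $x_1$. Prolong it along the two orbits, trace it, and apply $\pi$. This gives a point $y'$ right asymptotic to $y$ with $\alpha(y')=Y$. As $\pi$ is left continuing, $y'$ has preimages $x_j'$ right asymptotic to the $x_j$. They are pairwise right inequivalent, since a late fine bridge between two of them gives one between the corresponding $x_j$ after its end points are changed. With $\eps$ as in Definition~\ref{def:cc}, they therefore form an $\eps$-frame. Since $\alpha(y')=Y$, there is an $\eps$-frame of size $k$ over every point. Thus $d^r_\pi\ge d^r_\pi(y)$ everywhere, for each $y$, and $d^r_\pi$ is constant.
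\end{proof}

\end{document}
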